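# Asymptotically optimal embedding of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph of minimum degree $d$ and girth at least $2k+1$ contains every tree of maximum degree $\Delta$ with at most $(1-o(1))(d-\Delta)d^{k-1}$ vertices, provided that $k$ is fixed and $d-\Delta\gg\log d$. In particular, trees of maximum degree $o(d)$ can be asymptotically as large as the Moore bound. This improves a theorem of Sudakov and Vondrák, in which the trees have size at most $d^k/(8k)$. For $k=2,3,5$, our bound has the correct order of magnitude throughout its range, and the leading constant 1 cannot be increased. We obtain similar results for $C_4$-free and $K_{2,t}$-free graphs.

## 1 Introduction

By the Moore bound, a graph of minimum degree $d$ and girth at least $2k+1$ has at least $(1-o(1))d^k$ vertices. The proof exhibits one particular tree of this order in the graph. We show that the graph contains all trees of asymptotically the same order whose degrees are small compared with $d$. We also give a linear trade-off between the order and the maximum degree of the tree.

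### 1.1 Brief history

**Graphs without short cycles.** Brandt and Dobson [3], Haxell and Łuczak [9] and Jiang [10] used girth to embed trees larger than the minimum degree. For fixed girth, their trees have order $O(d)$. Sudakov and Vondrák [16] reached order $d^k$ by analyzing a self-avoiding tree-indexed random walk. For $\epsilon\le 1/(2k)$, they embed every tree of size $\epsilon d^k/4$ and maximum degree at most $(1-2\epsilon)d-2$. In terms of $\Delta$, this size is roughly
$$\tfrac18\min\{d-\Delta,\ d/k\}\,d^{k-1}.$$
Their trees have size up to $d^2/8$ in $C_4$-free graphs, and up to $d^2/(64t)$ in $K_{2,t}$-free graphs. See [15] for a survey.

**Expanding graphs.** Another approach uses the expansion criteria of Friedman and Pippenger [5] and Haxell [8]; see also [1]. In a $C_4$-free graph we have $|N(X)|\ge d^2|X|/(d+|X|)$, so Haxell's theorem yields all trees of order $(1-o(1))d^2$ and maximum degree $o(d)$. For $k\ge3$, counting paths gives much weaker expansion, which does not suffice for this argument.

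### 1.2 Our results

A graph has *property* $\mathcal Q(k,\lambda)$ if, for each $j\le k$, any two vertices are joined by at most $\lambda$ paths of length $j$. We write $|T|$ for the number of vertices of $T$.

**Theorem 1.1.** *For all integers $k\ge2$, $\lambda\ge1$ and every $\eta>0$, there is $C$ such that the following holds for $d\ge C$. Let $G$ have minimum degree at least $d$ and property $\mathcal Q(k,\lambda)$. Let $T$ be a tree of maximum degree at most $\Delta\le d-C\log d$ with*
$$|T|\le(1-\eta)\,\frac{(d-\Delta)\,d^{k-1}}{\lambda}.$$
*Then $G$ contains $T$. If $G$ is bipartite, it is enough that each color class of $T$ satisfies this bound.*

For a graph $G$ of minimum degree $d$ and trees of maximum degree $\delta d$, where $\delta$ is bounded away from 1, this gives the following.

1. If $G$ has girth at least $2k+1$, it contains all such trees of order $(1-\delta-o(1))d^k$.
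2. If $G$ is also bipartite, both color classes of the tree can be this large.
3. If $G$ is $K_{2,t}$-free, it contains all such trees of order $(1-\delta-o(1))d^2/(t-1)$. The case $t=2$ is that of $C_4$-free graphs.

### 1.3 Discussion

**The leading constant.** Let $k\in\{2,3,5\}$ and let $d-1$ be a prime power. Generalized polygons give $d$-regular bipartite graphs of girth $2k+2$ and diameter $k+1$, with $(1+o(1))d^k$ vertices on each side (see [2]). Thus for $\Delta=o(d)$, statement 2 is asymptotically best possible whatever the shape of the tree. Statement 1 is asymptotically best possible when also $\Delta\to\infty$, because almost all of the tree can then lie in one color class. For $\Delta=o(d)$, statement 3 is tight for every $t$ and every shape of tree, by the constructions in [4, 7].

**The dependence on $\Delta$.** For the same $k$ and $d$, Proposition 3.2 gives a tree with at most $4k(d-\Delta)d^{k-1}$ vertices which cannot be embedded. A loss of this kind was shown in [16] for their algorithm when $k=2$. Our example shows that no method can avoid it.

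### 1.4 The algorithm

Suppose that a random embedding has occupied a $\tau$-fraction of every neighborhood. The analysis in [16] then loses a factor $1-\tau$ at each step of a walk, since it does not use the fact that many paths are blocked. We recover this loss by splitting $T$ into three parts.

A small *core* is embedded essentially as in [16]. A collection of *paths* is embedded using the soft local times of Popov and Teixeira [14], so that the available vertices form a truly random set at the start of each round. The rest of $T$ consists of *twigs* of bounded size.

Many twigs may hang from one vertex, and different vertices compete for the same neighbors. We resolve this competition fractionally, within the parts of a weak regularity partition in the spirit of Frieze and Kannan [6]. This ensures that the lower levels of the twigs are hardly affected. We then round the fractional solution and repair the few twigs that are lost.

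### 1.5 Notation and tools

Fix $G=(V,E)$ as in Theorem 1.1, assume that $d$ is large, and put $n=d^k/\lambda$. The order of $G$ may be arbitrarily large compared with $n$. Constants in $O(\cdot)$ depend only on $k$ and $\lambda$. The notations $O^*(\cdot)$, $o(\cdot)$ and the word "polynomial" (in $d$) may depend on all fixed parameters.

Call $u\in V$ *small* if its degree is below $d^2$, and *large* otherwise. Put $d_u=d$ or $d_u=d^2$, respectively, and fix $N_+(u)\subseteq N(u)$ of size $d_u$. We regard the pairs $(u,v)$ with $v\in N_+(u)$ as arcs. Let $P(u,v)=1/d_u$ for arcs and $P(u,v)=0$ otherwise. A vertex is *within reach $r$* of a set if a directed path of length at most $r$ leads to it from that set.

We attach a path of $k$ new vertices to a leaf of $T$ and take its free end as the root. This is absorbed by decreasing $\eta$. Now $|T|\le 2n$, each vertex has at most $\Delta$ children, and only $k$ vertices have depth below $k$. The $i$th ancestor of $y$ is denoted by $y^{(i)}$. The root will always be placed at a fixed vertex $v_0$.

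The *share* of $I\subseteq V(T)$ is $\langle I\rangle=|I|/n$. In the bipartite version of the theorem, $\langle I\rangle$ is instead a function on $V$: at $u$, we count only the vertices of $I$ destined for the side containing $u$. Shares, and all densities defined from them, are constant on every neighborhood. They are evaluated on the side where the vertices under discussion are placed. With this convention, both versions of the hypothesis read $\langle T\rangle\le(1-\eta)(1-\Delta/d)$.

We use three known results.

- **Negative association** [11]. If $Z_1,\dots,Z_r$ are sampled without replacement from a list of reals and $a_i\ge0$, then $\mathbb E\prod e^{a_iZ_i}\le\prod\mathbb Ee^{a_iZ_i}$.
- **Bounded differences** [13]. If changing the $i$th of several independent variables changes $Z$ by at most $c_i$, then $\mathbb P[Z>\mathbb EZ+t]\le\exp(-2t^2/\sum c_i^2)$.
- **Kahn's theorem** [12]. For all $r,\zeta>0$ there is $\alpha>0$ with the following property. Suppose that a hypergraph with edges of size at most $r$ has a fractional matching of total weight $t$, in which the edges containing any two given vertices have total weight at most $\alpha$. Then it has a matching of size at least $(1-\zeta)t$.

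## 2 A tail estimate for tree-indexed walks

Consider a process which builds a homomorphism $f$ from $T$ to $G$, starting at the root. In each step it selects a placed vertex $x$, some unplaced children of $x$, and a set $F\subseteq N_+(f(x))$. It maps these children to $F$ by a uniformly random injection. The selections may depend on the history, which can include auxiliary randomness. The process may halt early.

Fix $0<\epsilon,\theta\le1/2$ and put $\rho=((1+\epsilon)/(1-\epsilon))^k$. Suppose that we have a bounded list of possibly random *weight functions* $V\to[0,1/\theta]$. Each non-root vertex $y$ is assigned one of them, $\omega_y$, in advance. We assume the following.

- (i) The function $\omega_y$ is determined by the history before any step that places one of $y,y^{(1)},\dots,y^{(k-1)}$.
- (ii) In the step that places $y$, we have $1/|F|\le P(f(y^{(1)}),u)\,\omega_y(u)/(1-\epsilon)$ for all $u\in F$.

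A *test at $v$* is a function $g:N(v)\to[0,1]$. For weight functions $\omega_0,\dots,\omega_{k-1}$, define
$$H(w;v,g)=\sum g(u_0)\prod_{i=0}^{k-1}P(u_{i+1},u_i)\,\omega_i(u_i),\tag{1}$$
where the sum is over all paths $w=u_k,\dots,u_0,v$ in $G$. We write $H_y$ when $\omega_i=\omega_{y^{(i)}}$.

Say that $y$ *hits* $v$ if $f(y^{(k)}),\dots,f(y),v$ is a path in $G$. For a set $I$ of vertices of depth at least $k$, let
$$X_I(v,g)=\sum_{y\in I\text{ hitting }v}g(f(y)),\qquad \bar X_I(v,g)=\sum_{y\in I,\ y^{(k)}\text{ placed}}H_y(f(y^{(k)});v,g).$$

**Lemma 2.1.** *Let $p$ be a constant. Fix $I$ and at most $d^p$ tests at each vertex. With probability at least $1-d^{-p}$, when the process ends all these tests satisfy*
$$X_I(v,g)\le\rho\,\bar X_I(v,g)+O^*(\log d).$$

**Proof.** By splitting $I$ into boundedly many sets, we may assume that $\omega_{y^{(i)}}=\omega_i$ for all $y\in I$ and $i<k$. Fix $(v,g)$. For $0\le j\le k$, put
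$$X_j=\sum_{y\in I,\ y^{(j)}\text{ placed}}\ \sum g(u_0)\prod_{i<j}P(u_{i+1},u_i)\,\omega_i(u_i).$$
The inner sum is over paths $u_k,\dots,u_0,v$ with $u_i=f(y^{(i)})$ for $j\le i\le k$. Then $X_0=X_I$ and $X_k=\bar X_I$.

Let $j<k$. Placing $x$ at $u$ increases $X_j$ by $a_x\phi(u)$, where $a_x\le d^j$ counts the $y\in I$ with $y^{(j)}=x$. The function $\phi$ is the same for siblings, and by (i) it is known before the step if $a_x>0$. At most $\lambda$ paths of length $j+1$ join $u$ to $v$, so $a_x\phi(u)\le\beta:=\lambda\theta^{-k}$.

Let $A_j$ be the sum of the conditional expectations of the increments of $X_j$. By (ii), at the end we have $A_j\le X_{j+1}/(1-\epsilon)$. By negative association and the inequality $e^t\le1+(1+\epsilon)t$ for $0\le t\le\epsilon$,
$$\exp\big(\epsilon(X_j-(1+\epsilon)A_j)/\beta\big)$$
is a supermartingale. Start it at any stopping time at which $X_0=\dots=X_{k-1}=0$. Outside an event of conditional probability $ke^{-\epsilon L/\beta}$, we end with $X_j\le\frac{1+\epsilon}{1-\epsilon}X_{j+1}+L$ for all $j<k$. Hence
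$$X_0\le\rho(X_k+kL).\tag{2}$$
Take $L$ to be a large constant multiple of $\log d$.

For the union bound, we follow [16] and watch a vertex only after the image has come close to it. First fix $u$. The argument above also works if we omit $v$ from the paths and require $u_0=u$, and in that case $X_k\le2\beta$. Start when $u$ first comes within reach $k$ of the image. Either only the root is placed, or $u$ is not yet within reach $k-1$, so $X_0=\dots=X_{k-1}=0$. Only polynomially many $u$ are watched in any run. Thus, except with probability $d^{-2p}$, every $u$ is the end of $O^*(\log d)$ of the paths $f(y^{(k)}),\dots,f(y)$ with $y\in I$.

Next, watch $v$ from the first time that two of its neighbors are within reach $k$. Two vertices have at most $\lambda$ common neighbors, so again polynomially many $v$ are watched. At this time, either only the root is placed, or at most one neighbor $u^*$ of $v$ is within reach $k-1$. Apply (2) with $g(u^*)$ replaced by zero. The preceding paragraph bounds the contribution of $u^*$, and it also covers the vertices $v$ that are never watched. ∎

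## 3 Embedding trees of very large degree

We begin with the easier range, where the algorithm of [16] and Lemma 2.1 already suffice.

**Algorithm 1.** *Let $s=d-\Delta$. Repeatedly take a placed vertex $x$ whose children are unplaced. If more than $s$ vertices of $N_+(f(x))$ are occupied, halt. Otherwise, map the children of $x$ to the unoccupied ones by a uniformly random injection.*

**Theorem 3.1.** *For every $\eta>0$ there is $\epsilon>0$ such that Theorem 1.1 holds under the additional assumption $d-\Delta\le\epsilon d$.*

**Proof.** Choose $\epsilon$ with $\rho(1-\eta)\le1-\eta/2$. Apply Lemma 2.1 with all weights and tests equal to 1, and with $I$ the set of vertices of depth at least $k$. Each choice of $u_{k-1}$ in (1) has at most $\lambda$ continuations. Therefore $H\le d/n$ and $\bar X_I\le(1-\eta)s$.

Before the children of $x$ are placed, every $y\in I$ placed in $N(f(x))$ hits $f(x)$. With high probability, the number of occupied neighbors at such a moment is always at most $k+(1-\eta/2)s+O^*(\log d)$. This is at most $s$ when $C$ is large, so the algorithm succeeds. ∎

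The next example shows that the factor $d-\Delta$ is needed.

**Proposition 3.2.** *Let $G$ be a $d$-regular bipartite graph of girth $2k+2$ and diameter $k+1$, and let $2\le\Delta<d$. Some tree of maximum degree at most $\Delta$ and order at most $4k(d-\Delta)d^{k-1}$ is not contained in $G$.*

**Proof.** Put $q=d-1$ and $s=d-\Delta$. Since $|G|=2(1+q+\dots+q^k)<2d^k$, a path suffices if $2ks\ge d$. Otherwise let $t=2(k-1)s+1\le\Delta-1$. Take a root $r$ with two children $a,b$, each having $t$ children. Make each of these $2t$ vertices the root of a complete $(\Delta-1)$-ary tree of depth $k-1$. The order is at most $3+2td^{k-1}\le4ksd^{k-1}$.

Suppose that this tree lies in $G$. For a child $a'$ of $a$, let $L(a')$ be the set of ends of paths of length $k+1$ that begin with $r,a,a'$. Define $L(b')$ similarly. These sets have size $q^{k-1}$ and are disjoint for siblings.

The path $b',b,r,a,a'$ has $q^{k-2}$ extensions beyond $a'$ to a path of length $k+2$. By parity and the diameter bound, the ends of each extension are at distance at most $k$. By the girth, the extension therefore lies on a cycle of length $2k+2$. The vertex opposite $r$ on this cycle belongs to $L(a')\cap L(b')$ and determines the extension.

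Hence all the sets together cover at most $2tq^{k-1}-t^2q^{k-2}$ vertices. They must contain $2t(q-s)^{k-1}\ge2tq^{k-1}-2t(k-1)sq^{k-2}$ leaves, which contradicts the choice of $t$. ∎

## 4 Graphs with the property $\mathcal Q(k,\lambda)$

We need two facts about $G$. The first is a standard unbalanced form of the Moore bound.

**Lemma 4.1.** *Let $X,Y\subseteq V$ be nonempty, and suppose that every vertex of $Y$ has at least $D\ge4k$ neighbors in $X$. Then*
$$\frac{|Y|}{|X|}\le\max\Big\{\frac{4k}D,\ \Big(\frac{4^k\lambda|X|}{D^k}\Big)^{1/\lfloor k/2\rfloor}\Big\}.$$

**Proof.** Let $r=|Y|/|X|$, and assume that $r\ge4k/D$. Consider the bipartite graph between disjoint copies of $Y$ and $X$. Repeatedly delete vertices of $Y$ of degree below $D/2$ and vertices of $X$ of degree below $rD/2$. Fewer than $D|Y|$ edges are lost, so a nonempty graph remains. From a vertex on the appropriate side, we greedily obtain at least $(D/4)^kr^{\lfloor k/2\rfloor}$ paths of length $k$ in $G$ ending in $X$. There are at most $\lambda|X|$ such paths. ∎

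Let $\Gamma(w)$ be the set of ends of directed paths of length $k$ that start at $w$ and consist of small vertices. Thus $|\Gamma(w)|\le d^k$. All norms below are unnormalized.

**Lemma 4.2.** *Fix $\sigma>0$. Every $\Gamma(w)$ has a partition into $d^{o(1)}$ parts with the following property. For each $\psi:V\to\mathbb R$, the restriction of $P\psi$ to $\Gamma(w)$ is within $\ell^2$-distance $\sigma\|\psi\|_2$ of a function that is constant on each part.*

**Proof.** A vertex $v$ has at most $(k+1)\lambda d$ neighbors in $\Gamma(w)$. Indeed, consider the path from $w$ to such a neighbor. If it avoids $v$, there are at most $d$ choices for its second vertex and then at most $\lambda$ for the rest. If it contains $v$, there are at most $d$ choices for the successor of $v$ and then at most $k\lambda$ for the remainder.

Form a bipartite graph by joining each $u\in\Gamma(w)$ to $N_+(u)$ in a disjoint copy of $V$. It has at most $d^{k+1}$ edges and maximum degree $O(d)$. Let $\mathbf A$ be its adjacency matrix divided by $d$. Write $\mathbf A^k=\mathbf A_1+\mathbf A_2$, where $\mathbf A_1$ accounts for the walks that correspond to paths in $G$.

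The entries of $\mathbf A_1$ are at most $\lambda d^{-k}$ and have sum $O(d^k)$, so its Frobenius norm is $O(1)$. Every other walk has a step to a previously visited vertex of $G$. Hence the symmetric matrix $\mathbf A_2$ has row sums, and operator norm, $O(1/d)$. By Weyl's inequality, the submatrix of $P$ with rows in $\Gamma(w)$ has $O(\sigma^{-2k})$ singular values above $\sigma/2$. All of them are $O(1)$.

Let $e_i$ be the corresponding unit left singular vectors. On $\Gamma(w)$, the function $P\psi$ is within $\sigma\|\psi\|_2/2$ of a combination of the $e_i$ with coefficients $O(\|\psi\|_2)$. For a small constant $\sigma'$, replace the entries of $e_i$ of modulus below $\sigma'd^{-k/2}$ by zero, and round the others to signed powers of $1+\sigma'$. This moves $e_i$ by at most $2\sigma'$ and leaves $O^*(\log d)$ values. The common refinement of the level sets is the required partition. ∎

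Fix these partitions and a constant $m$. For a list $\mathbf w$ of at most $m$ vertices, let $\mathcal P_{\mathbf w}$ be the partition of $V$ generated by the set of large vertices and by the parts of $\Gamma(w)$, $w\in\mathbf w$. It has $d^{o(1)}$ parts.

A *cell at $v$* is the intersection of $N_+(v)$ with a part of some $\mathcal P_{\mathbf w}$. Each cell consists only of small vertices or only of large ones, and $N_+(v)$ is the disjoint union of two cells. Since a vertex lies in at most $d^{2k}$ sets $\Gamma(w)$, there are polynomially many cells at $v$.

## 5 Embedding trees of order proportional to the Moore bound

**Theorem 5.1.** *Let $\eta>0$, let $d$ be sufficiently large, and put $\delta=\Delta/d$. If $\delta+\langle T\rangle\le1-\eta$, then $G$ contains $T$.*

Together with Theorem 3.1, this implies Theorem 1.1. Indeed, when $d-\Delta>\epsilon d$, the hypothesis of Theorem 1.1 gives $\delta+\langle T\rangle\le1-\eta\epsilon$.

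For the proof, choose new constants
$$\eta\gg\theta\gg\epsilon\gg\gamma\gg\zeta\gg1/m\gg\sigma,$$
each sufficiently small in terms of $k$, $\lambda$ and its predecessors. We take $1/\gamma$ to be an integer.

### 5.1 Splitting the tree

Let $T_y$ consist of $y$ and its descendants. Consider the subtrees $T_y$ of order at most $\gamma^{-2/\gamma}$ for which $y^{(1)}$ has at least $\gamma d$ children. They are pairwise disjoint. Hence there is $K=\gamma^{-2j}$, with $1\le j\le1/\gamma$, such that those of order in $(\gamma^2K,K]$ cover at most $2\gamma n$ vertices.

Let $T'$ consist of the vertices $y$ that have depth at most $k$ or satisfy $|T_y|>K$. It has at most $2n/K$ leaves, so at most $4n/(K\gamma d)$ vertices have $\gamma d$ or more children in $T'$. For each such vertex, add to $T'$ the subtrees at all its other children. This adds at most $2\gamma n+4\gamma n$ vertices. Call the resulting tree the *trunk*.

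The components outside the trunk are the *twigs*. Each has at most $K$ vertices. A trunk vertex $z$ with $c_z>0$ twigs attached is a *hub*. By construction, a hub has fewer than $\gamma d$ children in the trunk.

All but at most $4n/K$ vertices of $T'$ are the only child of their parent in $T'$, and hence also in the trunk. These vertices form at most $4n/K$ downward paths. Cut the paths into *segments* of $1/\gamma$ vertices, leaving $O(\gamma n)$ vertices over. In each segment, call all but the first $k$ vertices *path vertices*. The other trunk vertices form the *core*, which has order $O(\gamma n)$.

Fix an order for embedding the trunk in which all trunk children of a vertex are placed in one step, and each segment is placed in consecutive steps. Without splitting segments, divide the steps into $M\le5/\gamma$ *rounds*, so that the set $I_i$ of path vertices in round $i$ has size at most $\gamma n$.

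### 5.2 Embedding the trunk

Let $a$ be the share of the twig roots, and $b$ the share of the other twig vertices. Define
$$q_A=\delta+a+\theta,\qquad q_B=b+\theta,\qquad q_{M+1}=\theta,\qquad q_i=q_{i+1}+(1+\theta)\langle I_i\rangle+\theta/M.$$
Assign each vertex other than $v_0$ independently to at most one of the sets $A,B,W_1,R_1,\dots,R_K$, with respective probabilities $q_A,q_B,q_1,\theta/K,\dots,\theta/K$. These sum to at most $\delta+\langle T\rangle+6\theta\le1$.

Give each $u\in W_1$ an independent exponential clock $\xi_u$ of mean 1. Put
$$t_i=\log(q_1/q_i),\qquad W_i=\{u\in W_1:\xi_u>t_i\}.$$
Then $W_i$ is a random set of density $q_i$. We write $q_Z$ for the density of any of our sets $Z$. The *label* of a vertex consists of its assignment and its clock.

Every $u\in W_1$ also has a *level* $h(u)$, initially zero. It is *live* while $h(u)<\xi_u$.

**Algorithm 2.** *At the start of round $i$, raise all levels to $t_i$. Place the trunk children of $x$ as follows.*

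- *If they belong to the core, use a uniformly random injection into the set $F$ of unoccupied vertices of $N_+(f(x))\cap A$.*
- *If the child is a path vertex, let $F$ be the set of live vertices in $N_+(f(x))$. Raise their levels at equal speed until one reaches its clock, and place the child there. Halt if a level now exceeds $t_{i+1}$.*

*When the trunk is complete, define a set $A_z$ for each hub $z$. Start with the unoccupied vertices of $N_+(f(z))\cap A$, and remove the second vertex of every path of length at most $k$ from $f(z)$ to the image of a trunk child of $z$.*

*Finally, make a trial placement of the twigs, one vertex at a time and allowing collisions. A twig root at $z$ is chosen uniformly from $F=A_z$. Any other twig vertex, with parent $x$, is chosen uniformly from $F=N_+(f(x))\cap B$.*

*In every case, halt before the step if $|F|<(1-\epsilon)q_Zd_v$, where $v$ is the image of the parent and $Z\in\{A,B,W_i\}$ is the set in use.*

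Since $(1-\epsilon)q_Ad\ge\Delta$, the required injections exist. Let the history record all assignments, the placements, the levels, and which vertices are live. Given the history, the quantities $\xi_u-h(u)$ for live $u$ are independent exponentials of mean 1. A path vertex is therefore uniform in $F$, and the levels in $F$ rise by $E/|F|$, where $E$ is a fresh exponential of mean 1. Live vertices are unoccupied, so $f$ is injective on the trunk.

Thus Section 2 applies with the weight functions $\mathbf 1_Z/q_Z$. Condition (i) holds because $W_i$ is known when round $i$ starts, and the $k$ nearest ancestors of a path vertex lie in its segment. As tests at $v$ we use $g_v=dP(\cdot,v)$ and the indicators of all cells at $v$.

Call a vertex $w$ *typical* if it satisfies the following two conditions.

- **(T1)** For every cell $S$ at $w$ and each of the sets $Z=A,B,W_i,R_j$, we have $\big||S\cap Z|-q_Z|S|\big|\le d^{-1/4}d_w$.
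- **(T2)** For every choice of our weight functions in (1), every $v$, and every cell $S$ at $v$,
$$nH(w;v,g_v)\le d+d^{3/4},\qquad nH(w;v,\mathbf 1_S)\le\max\Big\{|S|,\sum_{u\in S}\omega_0(u)\Big\}+d^{3/4}.$$

**Lemma 5.2.** *With probability at least $1-e^{-d^{1/3}}$, every vertex within reach $K$ of the placed part of the trunk is typical.*

**Proof.** Here we reveal labels one at a time, and only when they are needed. A step from $x$ needs only the labels in $N_+(f(x))$. When work on the trunk ends, we also reveal all labels within reach $K+k$. In total, polynomially many labels are revealed.

For (T1), watch $w$ from just before a second label in $N_+(w)$ is revealed. Polynomially many $w$ are watched, since codegrees are at most $\lambda$. By bounded differences, each inequality fails with conditional probability at most $e^{-c\sqrt d}$, for a constant $c>0$.

For (T2), condition from the outset on the labels of all large vertices. Paths with a large vertex among $u_1,\dots,u_{k-1}$ contribute $O^*(1/n)$ to (1). Let $H'$ be the sum over the other paths of positive $P$-weight. The vertices of a path are distinct, and each small one has expected weight at most 1.

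For the test $g_v$, which is at most $1/d$ on large vertices, this gives $\mathbb EH'\le(d+O^*(1))/n$. For the test $\mathbf 1_S$, each $u_0\in S$ is reached by at most $\lambda$ paths. So $n\,\mathbb EH'$ is at most $|S|$ if the vertices of $S$ are small, and at most $\sum_{u\in S}\omega_0(u)$ if they are large.

The sum $H'$ has at most $\lambda d_w$ terms, each $O^*(1/(d_wd^{k-1}))$. Each label affects at most $k\lambda^2$ terms. The sum of the squared influences is therefore $O^*(d/n^2)$, and
$$\mathbb P\big[H'>\mathbb EH'+d^{3/4}/(2n)\big]\le e^{-c\sqrt d}.$$

Watch this event from just before the first label of a small vertex involved in it is revealed. If the label of a small vertex $u$ is involved, then $u$ is joined to $w$ by a path of length at most $k$ whose vertices other than $w$ are small. This leaves polynomially many choices of $w$. Given $w$, we need only consider those $v$ that have two neighbors within reach $k$ of $w$, since otherwise $H=O^*(1/n)$. There are polynomially many such $v$. Hence polynomially many events are watched in any run, and the lemma follows. ∎

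We apply Lemma 2.1, with a large constant $p$, to the following sets $I$:

- the core vertices of depth at least $k$;
- each $I_i$, and the set of parents of $I_i$;
- the twig roots;
- for each $j\le K$, the twig vertices with at least $j$ children.

When the conclusions of Lemmas 2.1 and 5.2 both hold, these sets satisfy
$$X_I(v,g_v)\le\rho\langle I\rangle d+o(d)\tag{3}$$
for every $v$, and
$$X_I(v,\mathbf 1_S)\le\rho\langle I\rangle|S|+O^*(d^{-1/4}d_v)\tag{4}$$
for every cell $S$ at a typical vertex $v$. Here the shares are evaluated on $N(v)$. For a hub $z$, we abbreviate $d_{f(z)}$ to $d_z$.

**Lemma 5.3.** *With probability at least $1-d^{-3k}$, the conclusions of Lemmas 2.1 and 5.2 hold, Algorithm 2 does not halt, and every hub $z$ satisfies*
$$|(N_+(f(z))\cap A)\setminus A_z|=O(\gamma d_z).\tag{5}$$

**Proof.** Assume the two conclusions. Before the trunk children of $x$ are placed, each vertex of depth at least $k$ placed in $N(f(x))$ hits $f(x)$. The core and each $I_i$ have share $O(\gamma)$. Thus (4) and (T1) give $|F|\ge(q_Z-O(\gamma))d_{f(x)}$ in every trunk step, which is large enough.

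At most $k\lambda\gamma d$ vertices are removed from $A_z$ because of short paths. These include all neighbors of $f(z)$ occupied by descendants of $z$ at most $k$ levels down. With at most $k$ exceptions, the other occupied vertices of $N_+(f(z))\cap A$ are images of core vertices that hit $f(z)$. So (4) gives (5). By (5) and (T1), the sets $F$ in the trial placement are also large enough.

It remains to control the levels. Suppose that $u\in F$ in a step placing a path vertex with parent $x$ in round $i$. Then $x$ hits $u$, and $h(u)$ rises by at most $E\,g_u(f(x))/((1-\epsilon)q_id)$. For $0\le g\le1$ we have $\mathbb Ee^{\epsilon gE}\le e^{\epsilon g/(1-\epsilon)}$. Starting just before the first such step in the round, the resulting supermartingale shows that
$$\sum E\,g_u(f(x))\le(1-\epsilon)^{-1}\sum g_u(f(x))+\sqrt d,$$
except with conditional probability $e^{-\epsilon\sqrt d}$. Only polynomially many $u$ ever lie in a set $F$, so we may assume this for all $u$ and $i$. By (3) for the parents of $I_i$, the level of $u$ rises during the round by at most
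$$\frac{\rho\langle I_i\rangle}{(1-\epsilon)^2q_i}+o(1)<\frac{q_i-q_{i+1}}{q_i}\le t_{i+1}-t_i.\qquad∎$$

### 5.3 A fractional embedding of the twigs

Fix labels and an embedding of the trunk for which the event in Lemma 5.3 has conditional probability at least $1-d^{-3k}$. We take expectations over the trial placement. The exceptional event changes the expectations below by $o(1)$.

Let $\nu_z$ be the uniform distribution on $A_z$, and put
$$\Lambda=\sum_zc_z\nu_z,\qquad \Lambda_z=\Lambda-c_z\nu_z.$$
Thus $\Lambda_z$ measures the competition faced by the hub $z$. By the definition of $A_z$, any twig root from another hub that lands in $A_z$ hits $f(z)$. Hence (4) gives, for every cell $S$ at $f(z)$,
$$\Lambda_z(S\cap A_z)\le\rho a|S|+O^*(d^{-1/4}d_z).\tag{6}$$

If $S$ consists of small vertices, then $H(w;f(z),\mathbf 1_S)\le\theta^{-k}(|S\cap\Gamma(w)|+|S|/d)/n$. This is because a directed path of length $k$ from $w$ to $S\setminus\Gamma(w)$ takes a step from a large vertex. For such cells, Lemma 2.1 also gives
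$$\Lambda_z(S\cap A_z)\le\frac{\rho}{\theta^kn}\sum_{y\text{ twig root}}|S\cap\Gamma(f(y^{(k)}))|+o(d_z).\tag{7}$$

Finally, let $v\in B$. By (3) and (T1), the expected number of twig vertices placed at $v$ whose parent hits $v$ is at most $\rho b/q_B+o(1)\le1-\theta/2$. For a non-root twig vertex $y$, the sequence $f(y^{(k+1)}),\dots,f(y)$ has a repetition with probability $O^*(1/d)$. Therefore, for every $U\subseteq B$,
$$\mathbb E[\text{number of twig vertices placed in }U]\le(1-\theta/2)|U|+o(n).\tag{8}$$

The trial placement may overload vertices of $A$. We now correct this while approximately preserving (8).

**Lemma 5.4.** *There are probability distributions $\pi_z$ on $A_z$, with all values $O^*(1/d)$, that have the following property. Use $\pi_z$ instead of $\nu_z$ in the trial placement, and let $\ell(v)$ be the expected number of twig vertices placed at $v$. Then $\ell\le1-\theta/4$ on $A$, and the set $U=\{v:\ell(v)>1\}$ satisfies $\ell(U)\le\zeta n$.*

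**Proof.** *Choosing the partition.* The measure $\Lambda^*=\sum_zc_zP(f(z),\cdot)$ has mass at most $2n$. Greedily choose a list $\mathbf w$ of at most $m$ vertices such that $Y=\bigcup_{w\in\mathbf w}\Gamma(w)$ satisfies
$$\Lambda^*(\Gamma(w)\setminus Y)\le2n/m\quad\text{for all }w\in V.\tag{9}$$
We use only the cells given by $\mathcal P_{\mathbf w}$.

Call a cell $S$ at $f(z)$ *usable* if $|S|\ge d^{-1/8}d_z$ and $|S\cap A_z|\ge(1-\epsilon)q_A|S|$. The cells failing the first condition have total size $o(d_z)$. By (T1), a cell failing only the second has at least $\epsilon\theta|S|/2$ vertices in $A\setminus A_z$. By (5), these cells have total size $O(\gamma d_z/(\epsilon\theta))$. So the restriction $\nu'_z$ of $\nu_z$ to the usable cells has mass at least $1-\epsilon$.

*Sharing the vertices of $A$.* Put $\delta'=\delta/q_A+\theta/4$ and $a'=a/q_A+\theta/4$. Then $\delta'+a'\le1-\theta/2$ and $c_z\nu_z\le\delta'$. By (6), the average of $\Lambda_z$ is at most $a'$, both over $A_z$ and over $S\cap A_z$ for each usable $S$. In particular,
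$$\|\Lambda\|_2^2=\sum_zc_z\sum_u\nu_z(u)\Lambda(u)\le2n.\tag{10}$$

For $u\in A_z$, let $r_z(u)=1/(\delta'+\Lambda_z(u))\le1/\Lambda(u)$. On a usable cell $S$, let $\bar r$ be the average of $r_z$ over $S\cap A_z$, and define
$$\pi'_z(u)=\nu_z(u)\,r_z(u)/\bar r.$$
Set $\pi'_z=0$ elsewhere. Then $\pi'_z$ and $\nu'_z$ give the same mass to every cell. By convexity, $\bar r\ge1/(\delta'+a')$. Hence
$$\sum_zc_z\pi'_z\le1-\theta/2,\qquad \pi'_z\le4\nu_z/\theta.$$
Normalize $\pi'_z$ to obtain $\pi_z\le\pi'_z/(1-\epsilon)$. This proves all the assertions except the last one. It also shows that $U\subseteq B$, and clearly $|U|\le2n$.

*The effect on $B$.* For typical $u$, let $P_B(u,\cdot)$ be uniform on $N_+(u)\cap B$, and let it be zero for other $u$. Fix $1\le j<K$. Let $e_z\le Kc_z$ count the vertices lying $j$ levels below the twig roots at $z$, and put
$$\Phi=\sum_ze_z(\pi'_z-\nu'_z).$$
Replacing $\nu'_z$ by $\pi'_z$ changes the load on $U$ from these vertices by the scalar product $\Phi\cdot P_B^j\mathbf 1_U$. We claim that
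$$|\Phi\cdot P_B^j\mathbf 1_U|\le\zeta^2n/K.\tag{11}$$

The function $\Phi$ is supported on typical vertices and sums to zero on every part of $\mathcal P_{\mathbf w}$. Moreover $\|\Phi\|_1\le4n$, and $\|\Phi\|_2=O(K\sqrt n/\theta)$ by (10).

Put $\psi=(\mathbf 1_B/q_B)P_B^{j-1}\mathbf 1_U$, so that $0\le\psi\le1/\theta$. On typical vertices, $P_B^j\mathbf 1_U=P\psi+o(1)$. If $P_B^i\mathbf 1_U(u)>\tau$, then $u$ has at least $\tau\theta d/4$ neighbors at which $P_B^{i-1}\mathbf 1_U>\tau/2$. By repeated use of Lemma 4.1, the set $U'=\{\psi>1/m\}$ has size at most $Ln$, for a constant $L$ independent of $\sigma$. Replacing $\psi$ by $\psi'=\psi\mathbf 1_{U'}$ changes $\Phi\cdot P\psi$ by at most $4n/m$. We estimate $\Phi\cdot P\psi'$ on three sets.

On $Y$, Lemma 4.2 shows that $P\psi'$ is within $\sqrt m\,\sigma\|\psi'\|_2$ of a function constant on the parts of $\mathcal P_{\mathbf w}$. Such a function is orthogonal to $\Phi$. The contribution of $Y$ is thus $O(K\theta^{-2}\sigma\sqrt{mL}\,n)\le n/m$.

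On the large vertices, apply Lemma 4.1 with $X=U'$ and $D=d^{3/2}$. All but $o(n)$ large vertices satisfy $P\psi'\le d^{-1/2}/\theta$. By the two norm bounds on $\Phi$, the large vertices contribute $o(n)$.

Let $Y'$ be the set of small vertices outside $Y$. It is a single part of $\mathcal P_{\mathbf w}$. Since $\bar r\le1/\delta'$, we have $\pi'_z\ge(1-\Lambda_z/\delta')\nu'_z$. The two measures have equal mass on $Y'$, so
$$\sum_{u\in Y'}|\pi'_z(u)-\nu'_z(u)|\le\frac{2\Lambda_z(Y'\cap A_z)}{\delta'|A_z|}\le\frac{16\,\Lambda_z(Y'\cap A_z)}{\theta^2d_z}.$$
Multiply by $e_z$, sum over $z$, and use (7) and (9). This gives
$$\sum_{u\in Y'}|\Phi(u)|\le\frac{16K\rho}{\theta^{k+2}n}\sum_{y\text{ twig root}}\Lambda^*\big(\Gamma(f(y^{(k)}))\setminus Y\big)+o(n)=O\Big(\frac{Kn}{\theta^{k+2}m}\Big).$$
As $P\psi'\le1/\theta$ and $m$ is large, the three estimates prove (11).

Now sum (11) over $j$, and use (8), $\nu'_z\le\nu_z$ and $|U|\le\ell(U)$. We obtain
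$$\ell(U)\le\frac{(1-\theta/2)|U|+2\zeta^2n}{1-\epsilon}\le(1-\theta/4)\ell(U)+3\zeta^2n.$$
Hence $\ell(U)\le12\zeta^2n/\theta\le\zeta n$. ∎

### 5.4 Completing the embedding

**Proof of Theorem 5.1.** Let $t\le2n$ be the number of twigs. Form a hypergraph whose vertices are the twigs and the vertices of $G$. For every injective placement of a twig that avoids $U$, take the edge consisting of the twig and its image. Give it the probability of this placement under Lemma 5.4, adding the weights when edges coincide.

These weights form a fractional matching. Its total weight is at least $t-2\zeta n$, because $\ell(U)\le\zeta n$ and a twig intersects itself with probability $O^*(1/d)$. Each twig vertex takes any given value with conditional probability $O^*(1/d)$, and $\ell\le1$ outside $U$. So the edges containing any two given vertices have total weight $O^*(1/d)$. By Kahn's theorem, all but $4\zeta n$ twigs can be embedded disjointly. They avoid the trunk by construction.

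Next we place the missing twig roots. Consider the bipartite graph that joins each twig root at $z$ to the vertices of $A_z$. Since $\ell\le1-\theta/4$ on $A$, every set $J$ of roots has at least $(1+\theta/4)|J|$ neighbors. The embedded twigs give a matching in this graph.

Suppose that a matching misses $i$ roots. The set of roots reached from them by alternating paths grows by a factor of at least $1+\theta/4$ at each stage, until an unmatched vertex of $A$ is reached. Thus some augmenting path moves at most $(5/\theta)\log(2n/i)$ matched roots. Augment repeatedly until all roots are matched. The number of roots that were moved or newly matched is at most
$$\sum_{1\le i\le4\zeta n}\Big(1+\frac5\theta\log\frac{2n}i\Big)\le\sqrt\zeta\,n.$$
For the corresponding twigs, keep only the final position of the root.

We complete these twigs level by level, putting level $j$ into the unused set $R_j$. The preceding level occupies at most $K\sqrt\zeta\,n$ vertices. They are typical, so each has at least $\theta d/(2K)$ neighbors in $R_j$. Suppose that a set $Y$ of them has neighborhood $X$ in $R_j$ with $|X|<K|Y|$. Then Lemma 4.1 gives
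$$\frac{|Y|}{|X|}\le\max\Big\{o(1),\ \big((8K/\theta)^kK^2\sqrt\zeta\big)^{1/\lfloor k/2\rfloor}\Big\}<\frac1K,$$
a contradiction. By Hall's theorem, we can give each vertex of the preceding level $K$ private neighbors in $R_j$, which is enough for its children. After fewer than $K$ levels, all of $T$ is embedded. ∎

## 6 Concluding remarks

- For a fixed ratio $\delta=\Delta/d\in(0,1)$, we have not determined the exact constant. For $k=2,3,5$, it lies between $1-\delta$ and $\min\{1,4k(1-\delta)\}$. Heuristically, $xd^{k-1}$ random neighborhoods cover at least $(1-e^{-x})d^k$ vertices. This suggests that $1-\delta$ could be replaced by the positive solution of $\tau=1-e^{-\tau/\delta}$. A proof would have to keep long paths away from the neighborhoods of high-degree vertices that are embedded much later.

- The assumption $d-\Delta\ge C\log d$ is used only in Theorem 3.1, to absorb the error term of Lemma 2.1. We do not know whether it can be dropped.

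- Our argument needs $d$ to be large in terms of $k$. It would be interesting to decide whether the same conclusion holds, with $(d-1)^{k-1}$ in place of $d^{k-1}$, for fixed large $d$ and all $k$.

## References

[1] J. Balogh, B. Csaba, M. Pei and W. Samotij, Large bounded degree trees in expanding graphs, *Electron. J. Combin.* 17 (2010), R6.

[2] C. T. Benson, Minimal regular graphs of girths eight and twelve, *Canad. J. Math.* 18 (1966), 1091–1094.

[3] S. Brandt and E. Dobson, The Erdős–Sós conjecture for graphs of girth 5, *Discrete Math.* 150 (1996), 411–414.

[4] P. Erdős, A. Rényi and V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966), 215–235.

[5] J. Friedman and N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987), 71–76.

[6] A. Frieze and R. Kannan, Quick approximation to matrices and applications, *Combinatorica* 19 (1999), 175–220.

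[7] Z. Füredi, New asymptotics for bipartite Turán numbers, *J. Combin. Theory Ser. A* 75 (1996), 141–144.

[8] P. E. Haxell, Tree embeddings, *J. Graph Theory* 36 (2001), 121–130.

[9] P. E. Haxell and T. Łuczak, Embedding trees into graphs of large girth, *Discrete Math.* 216 (2000), 273–278.

[10] T. Jiang, On a conjecture about trees in graphs with large girth, *J. Combin. Theory Ser. B* 83 (2001), 221–232.

[11] K. Joag-Dev and F. Proschan, Negative association of random variables with applications, *Ann. Statist.* 11 (1983), 286–295.

[12] J. Kahn, A linear programming perspective on the Frankl–Rödl–Pippenger theorem, *Random Structures Algorithms* 8 (1996), 149–157.

[13] C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.

[14] S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, *J. Eur. Math. Soc.* 17 (2015), 2545–2593.

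[15] M. Stein, Tree containment and degree conditions, arXiv:1912.04004.

[16] B. Sudakov and J. Vondrák, A randomized embedding algorithm for trees, *Combinatorica* 30 (2010), 445–470; arXiv:0707.2079.
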